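# Densities of stochastic line integrals by a tangency argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Wang gave a criterion for a line integral along a hypoelliptic equation, driven by fractional Brownian motion with Hurst parameter $H>1/4$, to have a density. We give a short proof of a slightly stronger statement. It uses no Sobolev calculus on Wiener space, no moment estimates, no Norris or Doob–Meyer lemma, and no previously known density theorem. The only property of the noise that we use is that smooth translations preserve null sets. Lie brackets come from a fact of calculus: vector fields tangent to a submanifold on a measurable set have tangent brackets almost everywhere on that set.

## 1. Introduction

### 1.1 The theorem

Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst parameter $H\in(1/4,1)$. Let $V_1,\dots,V_d$ be $C_b^\infty$ vector fields on $\mathbb R^n$, and let $X$ solve the rough differential equation
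$$dX_t=\sum_\alpha V_\alpha(X_t)\,dB^\alpha_t,\qquad X_0=x_0,\qquad 0\le t\le T.$$
For nonempty words $I$ in the letters $1,\dots,d$, define $V_I$ by $V_{\alpha I}=[V_\alpha,V_I]$. We assume Hörmander's condition: the vectors $V_I(x)$ span $\mathbb R^n$ at every $x$.

Let $\phi$ be a smooth one-form on $\mathbb R^n$, and put
$$F=\int_0^T\phi(dX_t).$$
Following Geng and Wang [GW], define functions $\psi_I$ by
$$\psi_\alpha=0,\qquad \psi_{\alpha I}=d\phi(V_\alpha,V_I)+V_\alpha\psi_I .$$
A *frame* on an open set $U$ is a set $\mathcal I$ of $n$ words such that $(V_I(x))_{I\in\mathcal I}$ is a basis for every $x\in U$. It determines a one-form $\Xi$ on $U$ by
$$\Xi(V_I)=-\psi_I\qquad(I\in\mathcal I).$$
Call a point $x$ *good* if, for some frame around $x$ and some $\alpha$,
$$i(V_\alpha)d\phi-L_{V_\alpha}\Xi\neq0\quad\text{at }x. \tag{1}$$
Here $i$ is the interior product and $L$ is the Lie derivative. The good points form an open set.

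We say that a random vector $Z$ *has a density on* an event $E$ if $\mathbb P(E\cap\{Z\in\mathcal N\})=0$ for every Lebesgue-null Borel set $\mathcal N$. When $\mathbb P(E)>0$, this means that the conditional law of $Z$ given $E$ has a density.

**Theorem 1.** *Let $\phi$ be any smooth one-form, and let $S$ be the interior of its support.*

*(i) The pair $(X_T,F)$ has a density on the event that $X$ visits a good point.*

*(ii) If almost every point of $S$ is good, then $(X_T,F)$, and hence $F$, has a density on the event that $X$ visits $S$.*

Part (ii) contains the main theorem of Geng and Wang [GW, Theorem 3.9]. We use the numbering of their arXiv version. As in their introduction and their Theorem 3.1, "entering the support" means visiting its interior.

They assume that $\operatorname{supp}\phi$ is covered by frame domains, on each of which (1) holds almost everywhere in $\operatorname{supp}\phi$ for some fixed $\alpha$. A countable subcover shows that almost every point of $S$ is then good. They also assume that the derivatives of $\phi$ grow polynomially, and they conclude that $F$ has a conditional density.

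### 1.2 Previous proofs

The only earlier proof I know is that of [GW]. Besides the basic theory of rough differential equations, it uses:

1. Malliavin differentiability of $F$ with moment bounds, as in Inahama [I], and the Malliavin criterion for absolute continuity.
2. The true roughness of fractional Brownian motion, and the resulting Doob–Meyer theorem for rough integrals [FS, HP].
3. Rough equations for the kernel of the Malliavin derivative and for pulled-back vector fields, to which item 2 is applied inductively.
4. The theorem of Cass and Friz [CF] that $X_t$ has a density. (The density is in fact smooth [CHLT].)

The shortest earlier proof of item 4 that I know is due to Friz and Shekhar [FS]; see also [FH, Chapter 11]. It too rests on the Malliavin criterion, true roughness and the pull-back equations. So reducing Theorem 1 to a known Hörmander theorem would only move the work elsewhere.

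### 1.3 What is new

We replace all four items by one elementary argument, which proves the following statement. For vector fields $W_1,\dots,W_d$ on $\mathbb R^N$, write $\operatorname{Lie}(y)$ for the span of all the vectors $W_I(y)$.

**Theorem 2.** *Let $W_1,\dots,W_d$ be $C_b^\infty$ vector fields on $\mathbb R^N$, and let $dY_t=\sum_\alpha W_\alpha(Y_t)\,dB_t^\alpha$ with $Y_0=y_0$. Then $Y_T$ has a density on the event that $\operatorname{Lie}(Y_t)=\mathbb R^N$ for some $t\in[0,T]$.*

This is a localised form of the Cass–Friz theorem. Its proof, in Section 3, is the main contribution of this paper.

The idea is as follows. Suppose that the derivative of $Y_t$ with respect to the noise has rank $r$. Translating the noise in $r$ suitable directions moves $Y_t$ along an $r$-dimensional submanifold. Wherever the rank is still $r$, the fields $W_\alpha$ are tangent to this submanifold. Their brackets are then tangent at almost all such points, so $r\ge\dim\operatorname{Lie}(Y_t)$. No identity is ever differentiated in time, which is why roughness plays no role.

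Theorem 1 follows in Section 4, because (1) implies Hörmander's condition for the pair $(X,\int\phi(dX))$. As by-products we get the joint density, remove the growth assumption on $\phi$, and allow $\alpha$ in (1) to depend on the point.

The ingredients have classical sources. Lemma 3 is the mechanism behind Derridj's theorem that the characteristic points of a hypersurface form a null set [Der]; see [Del] for finer tangency results. Slicing a measure along finitely many directions is the method of [DLS] and [BH]. The rank argument is in the spirit of Krener's accessibility theorem [K]. Adjoining an integral as a coordinate is familiar from Lévy's area. I have not seen the tangency argument used to prove a probabilistic Hörmander theorem.

## 2. Two standard facts

Fix $p\in(2,4)$ with $p>1/H$. Let $\Omega$ be the space of geometric $p$-rough paths over $\mathbb R^d$ on $[0,T]$, and let $\mathbb P$ be the law of the canonical lift of $B$ [CQ; FV, Chapter 15].

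Let $\mathcal D$ be the space of paths $h:[0,T]\to\mathbb R^d$ with $h(0)=0$ and $\dot h\in C_c^\infty((0,T);\mathbb R^d)$. Write $w+h$ for the rough path translate of $w\in\Omega$ by $h\in\mathcal D$. Translation is jointly continuous, with the $1$-variation norm on $h$, and $(w+h)+h'=w+(h+h')$. For $g=(g_1,\dots,g_r)\in\mathcal D^r$ and $c\in\mathbb R^r$, put $c\cdot g=\sum_i c_ig_i$.

**(A) Smooth dependence and variation of constants.** *Let $Y(w)$ solve the equation of Theorem 2 driven by $w\in\Omega$. Then $Y_t$ and the Jacobian $J_t=\partial Y_t/\partial y_0$ are continuous in $(t,w)$, and $J_t$ is invertible. The maps $c\mapsto Y_t(w+c\cdot g)$ are smooth, and*
$$D_hY_t(w):=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}Y_t(w+\varepsilon h)=\sum_\alpha\int_0^tJ_tJ_s^{-1}W_\alpha(Y_s)\,\dot h^\alpha(s)\,ds. \tag{2}$$

This is deterministic and involves no non-degeneracy assumption. See [FV, Chapters 9–11]; formula (2) also appears in [CFV] and [CF].

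**(B) The Cameron–Martin theorem.** *If $A\subset\Omega$ is Borel, $h\in\mathcal D$ and $\mathbb P\{w:w+h\in A\}=0$, then $\mathbb P(A)=0$.*

Indeed, the lift of $B+h$ is almost surely the translate of the lift of $B$ [FV, Chapter 15], and $h$ lies in the Cameron–Martin space. To check the latter, work with one component and let $f=\sum_j a_j1_{[0,t_j]}$. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$\Big|\sum_j a_jh(t_j)\Big|^2=\Big|\int f\dot h\Big|^2\le C\int|\widehat{\dot h}(\xi)|^2|\xi|^{2H-1}d\xi\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi .$$
The first integral on the right is finite. The second is a constant times $\mathbb E(\sum_j a_jB_{t_j})^2$, by the spectral representation of $B$. Such a bound characterises Cameron–Martin paths.

Both facts also underlie the earlier proofs.

## 3. Proof of Theorem 2

**Lemma 3 (tangency).** *Let $\Psi:\mathbb R^r\to\mathbb R^N$ be smooth, and let $C\subset\mathbb R^r$ be a Borel set on which $D\Psi$ is injective. Call a smooth vector field $W$ on $\mathbb R^N$ tangent if $W(\Psi(c))\in\operatorname{Im}D\Psi(c)$ for almost every $c\in C$. Then the bracket of two tangent fields is tangent.*

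*Proof.* For a smooth real function $f$, the set $\{f=0,\ \nabla f\ne0\}$ is a hypersurface, so it is null. Hence two smooth maps that agree almost everywhere on $C$ have derivatives that agree almost everywhere on $C$.

Let $W$ and $W'$ be tangent. On the open set where $D\Psi$ is injective, define the smooth vector field
$$a=(D\Psi^{\mathsf T}D\Psi)^{-1}D\Psi^{\mathsf T}\,(W\circ\Psi),$$
and define $a'$ from $W'$ in the same way. Let vector fields act on maps by $af=Df\cdot a$. Tangency says that $W\circ\Psi=a\Psi$ and $W'\circ\Psi=a'\Psi$ almost everywhere on $C$. By the chain rule, and then by the first paragraph,
$$[W,W']\circ\Psi=a(W'\circ\Psi)-a'(W\circ\Psi)=a(a'\Psi)-a'(a\Psi)=D\Psi\cdot[a,a']$$
almost everywhere on $C$. ∎

**Lemma 4 (slicing).** *Let $A\subset\Omega$ be Borel and let $g\in\mathcal D^r$, $r\geq 1$. If $\{c\in\mathbb R^r:w+c\cdot g\in A\}$ is Lebesgue-null for every $w$, then $\mathbb P(A)=0$.*

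*Proof.* By Fubini's theorem, $\mathbb P\{w:w+c\cdot g\in A\}=0$ for some $c$. Apply (B). ∎

Fix $h_1,h_2,\ldots\in\mathcal D$ whose derivatives are dense in $L^1([0,T];\mathbb R^d)$. For $t\in(0,T]$, define
$$R_t(w)=\operatorname{span}\{D_{h_j}Y_t(w):j\ge1\}\subset\mathbb R^N .$$
By (2), a covector $\xi$ annihilates $R_t$ exactly when the continuous functions $s\mapsto\xi J_tJ_s^{-1}W_\alpha(Y_s)$ all vanish on $[0,t]$. Thus $R_t$ is the span of the vectors $J_tJ_s^{-1}W_\alpha(Y_s)$ with $0\le s\le t$ and $1\le\alpha\le d$. In particular, for every $w$,
$$W_\alpha(Y_t)\in R_t\qquad\text{and}\qquad J_TJ_t^{-1}R_t\subset R_T. \tag{3}$$

**Proposition 5.** *Fix $t\in(0,T]$.*

*(a) Almost surely, $\operatorname{Lie}(Y_t)\subset R_t$.*

*(b) For any linear map $\pi:\mathbb R^N\to\mathbb R^k$ with $k\ge1$, the vector $\pi Y_t$ has a density on $\{\pi R_t=\mathbb R^k\}$.*

*Proof.* Where $R_t=\{0\}$, all the $W_\alpha$ vanish at $Y_t$ by (3), and hence so do their brackets. We may therefore ignore this event.

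For a finite tuple $g=(g_1,\dots,g_r)$ of the $h_j$, let $A_g$ be the event that $D_{g_1}Y_t,\dots,D_{g_r}Y_t$ form a basis of $R_t$. It is Borel, being defined by countably many rank conditions on continuous functions. The countably many events $A_g$ cover $\{R_t\neq\{0\}\}$, so it suffices to work on one of them.

Fix $g$ and any $w\in\Omega$, and set
$$\Psi(c)=Y_t(w+c\cdot g),\qquad C=\{c\in\mathbb R^r:w+c\cdot g\in A_g\}.$$
Since $\partial_i\Psi(c)=D_{g_i}Y_t(w+c\cdot g)$,
$$D\Psi(c)\text{ is injective with image }R_t(w+c\cdot g)\quad\text{for all }c\in C. \tag{4}$$

(a) By (3) and (4), each $W_\alpha$ is tangent in the sense of Lemma 3. By that lemma, so is every $W_I$. By (4) again, the set of $c$ such that $w+c\cdot g$ lies in $A_g\cap\{W_I(Y_t)\notin R_t\}$ is null. This event therefore has probability zero by Lemma 4. There are only countably many words $I$.

(b) Let $\mathcal N\subset\mathbb R^k$ be a null Borel set. Suppose that $w+c\cdot g$ lies in $A_g\cap\{\pi R_t=\mathbb R^k,\ \pi Y_t\in\mathcal N\}$. Then $\pi\Psi(c)\in\mathcal N$, and $\pi\Psi$ is a submersion near $c$ by (4). A submersion is locally a projection in suitable coordinates, so the set of such $c$ is null. Apply Lemma 4. ∎

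*Proof of Theorem 2.* The set $\{y:\operatorname{Lie}(y)=\mathbb R^N\}$ is open. If $Y$ visits it, then it does so at a rational time $t\in(0,T]$. Outside a single null set, Proposition 5(a) then gives $R_t=\mathbb R^N$, and (3) gives $R_T=\mathbb R^N$. Apply Proposition 5(b) at time $T$, with $\pi$ the identity. ∎

## 4. Proof of Theorem 1

On $\mathbb R^n\times\mathbb R$, with last coordinate $z$, put
$$W_\alpha=V_\alpha+\phi(V_\alpha)\,\partial_z .$$
The process $Y_t=(X_t,\int_0^t\phi(dX_s))$ solves the equation with these vector fields. For smooth driving paths this is the definition of the line integral, and it extends to rough paths by continuity.

**Lemma 6.** *If $x$ is good, then $\operatorname{Lie}(x,z)=\mathbb R^{n+1}$ for every $z$.*

*Proof.* The formula $V_\alpha(\phi(V_I))-V_I(\phi(V_\alpha))=\phi(V_{\alpha I})+d\phi(V_\alpha,V_I)$ and induction on the length of $I$ give
$$W_I=V_I+\big(\phi(V_I)+\psi_I\big)\partial_z .$$
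Choose a frame $\mathcal I$ and a letter $\alpha$ for which (1) holds, and let $\theta=dz-\phi+\Xi$. For every word $I$,
$$\theta(W_I)=\psi_I+\Xi(V_I).$$
So the $n$ linearly independent fields $W_I$, $I\in\mathcal I$, lie in $\ker\theta$. For $I\in\mathcal I$ we have $\psi_I=-\Xi(V_I)$, and therefore
$$\theta(W_{\alpha I})=d\phi(V_\alpha,V_I)-V_\alpha(\Xi(V_I))+\Xi([V_\alpha,V_I])=\big(i(V_\alpha)d\phi-L_{V_\alpha}\Xi\big)(V_I).$$
By (1), this is nonzero at $x$ for some $I\in\mathcal I$. The corresponding $W_{\alpha I}$ supplies the remaining direction. ∎

*Proof of Theorem 1.* (i) If $\phi$ has compact support, the $W_\alpha$ are $C_b^\infty$, and the claim follows from Lemma 6 and Theorem 2.

In general, multiply $\phi$ by a smooth compactly supported function equal to $1$ on $\{|x|<k\}$. On the event $\{\sup_t|X_t|<k\}$, this changes neither $F$ nor the set of good points visited by $X$. Take the union over $k\in\mathbb N$.

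(ii) If $X$ visits the open set $S$, then $X_t\in S$ for some rational $t\in(0,T]$. By Theorem 2, applied to $X$ on $[0,t]$, each such $X_t$ has a density. So almost surely none of them lies in the null set of points of $S$ that are not good. Thus, almost surely, if $X$ visits $S$ then it visits a good point. Apply (i). ∎

This completes the proof of the main theorem.

## 5. Complements

### The elliptic and step-two cases

If $V_1,\dots,V_n$ form a frame, then $\Xi=0$, so every point where $d\phi\ne0$ is good. This gives [GW, Theorem 1.1].

Suppose instead that $n=3$, $d=2$, and that $V_1,V_2,[V_1,V_2]$ form a frame with dual coframe $\omega^1,\omega^2,\omega^3$. Then $\Xi=-d\phi(V_1,V_2)\,\omega^3$. Since $\Xi(V_\alpha)=0$, Cartan's formula shows that the form in (1) is $i(V_\alpha)d(\phi-\Xi)$. A two-form in dimension three that is killed by both $i(V_1)$ and $i(V_2)$ is zero. Hence every point where $d(\phi+d\phi(V_1,V_2)\omega^3)\ne0$ is good. This gives [GW, Theorem 1.2].

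### Iterated integrals

The same method gives [GW, Theorem 3.17].

**Corollary 7.** *Let $\phi_1,\dots,\phi_m$ have pairwise disjoint supports, with interiors $S_1,\dots,S_m$, and suppose that each satisfies the hypothesis of Theorem 1(ii). Put $Z^0=1$ and $Z^k_t=\int_0^tZ_s^{k-1}\phi_k(dX_s)$. Then $Z^m_T$ has a density on the event $E_m(T)$ that $X$ visits $S_1,\dots,S_m$ in this order during $[0,T]$.*

*Proof.* We use induction on $m$, for all $T$. The case $m=1$ is Theorem 1. For $m\geq2$, the process $Y=(X,Z^1,\dots,Z^m)$ solves the equation with fields
$$W_\alpha=V_\alpha+\sum_{k=1}^m z_{k-1}\,\phi_k(V_\alpha)\,\partial_{z_k},\qquad z_0:=1.$$
It suffices to work on the event that $Y$ stays in a given ball. We may then cut off these fields outside a larger ball, so that Section 3 applies.

On $E_m(T)$ there is a rational $t\in(0,T]$ such that $E_{m-1}(t)$ holds and $X_t\in S_m$. Almost surely, $X_t$ is then good for $\phi_m$, and $Z_t^{m-1}\ne0$ by induction. Near $Y_t$ the other forms vanish, so
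$$W_\alpha=V_\alpha+z_{m-1}\phi_m(V_\alpha)\partial_{z_m},$$
where $z_{m-1}$ acts as a nonzero constant parameter. Lemma 6 and Proposition 5(a) give $e:=\partial_{z_m}\in R_t$ almost surely.

Near the path, the fields do not depend on $z_m$, so $J_se=e$ for all $s$. Hence $e\in R_T$ by (3). Apply Proposition 5(b) with $\pi$ the last coordinate. ∎

### Compact manifolds

Theorem 1 also holds on a compact $n$-manifold $M$. Embed $M$ in a Euclidean space, and extend the fields $W_\alpha$ from $M\times\mathbb R$ to $C_b^\infty$ fields. Lemma 6 is intrinsic, so Proposition 5(a) and (3) give $\dim R_T\ge n+1$ almost surely when $X$ visits a good point. Then one of the finitely many coordinate projections $\pi$ to $\mathbb R^{n+1}$ is surjective on $R_T$. Each such $\pi$ sends null subsets of $M\times\mathbb R$ to null sets, so Proposition 5(b) gives (i). The same argument shows that $X_t$ has a density on $M$, which gives (ii).

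### Other noises

The law $\mathbb P$ entered only through (B), and only for finite linear combinations of the $h_j$. All the results therefore hold for any random geometric rough path with this property. An example is $\sum_j\varepsilon_j\gamma_jh_j$, where the $\gamma_j$ are independent standard Gaussians and the $\varepsilon_j>0$ decrease fast enough for the series to converge in $C^\infty$. So the conclusions hold even for some noises with smooth sample paths.
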